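# A Simple History-Independent Dynamization of (Δ+1)-Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of random greedy coloring, which visits the vertices of a graph in random order and gives each a random free color out of $\Delta+1$.

On every graph of maximum degree at most $\Delta$, inserting or deleting a vertex recolors expected $O(\log\Delta)$ vertices. Inserting or deleting an edge recolors expected $O(\log^4\Delta/\Delta)$ vertices. The previous bound for a history-independent $(\Delta+1)$-coloring was $O(\Delta)$ in both cases.

The bound for vertex updates is tight for this algorithm. By a known lower bound for storage allocation, it is optimal up to $(\log\log\Delta)^{O(1)}$ factors among all strongly history-independent algorithms.

## 1 Motivation

A dynamic algorithm is *strongly history-independent* if its state is determined by its random bits and its current input. Such an algorithm reveals nothing about past updates, and replicas that receive the same updates in different orders still agree. We require this property of the maintained solution and ask how much of that solution has to change per update.

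Coloring a graph of maximum degree $\Delta$ with $\Delta+1$ colors is a basic test case. Without history independence, a new vertex takes a free color and nothing else changes. With it, even cliques are non-trivial. Coloring a clique means placing items in distinct slots of a full array, and there a nearly logarithmic number of moves per insertion is unavoidable [15].

General graphs seem much harder. A recolored vertex occupies one color and releases another, and each of the two may cause further recolorings. A direct estimate therefore doubles with every generation of changes. Since there can be $\Theta(\log\Delta)$ generations, it only gives a bound polynomial in $\Delta$.

We show that general graphs obey the same $O(\log\Delta)$ bound as cliques.

### 1.1 Related Work

Strong history independence goes back to Naor and Teague [18]. Censor-Hillel, Haramaty and Karnin [8] prove that the random greedy maximal independent set changes in at most one vertex per update, in expectation. Behnezhad et al. [3] and Chechik and Zhang [9] maintain this set in polylogarithmic time. The effect of a small input change on the output is also studied under the name *sensitivity* [21].

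The authors of [8] obtain a history-independent $(\Delta+1)$-coloring from the standard reduction to independent sets [16]. That reduction turns one update into $\Delta+1$ updates, so its guarantee is $O(\Delta)$ recolorings. We know of no better published bound for general graphs. Counting monotone paths, in the manner of Nguyen and Onak [19], gives $2^{O(\Delta)}$ for any greedy rule in random order.

For cliques, the problem is known as strongly history-independent storage allocation. Berger et al. [5] achieve expected $O(1+\log\varepsilon^{-1})$ moves at load $1-\varepsilon$, and Kuszmaul [15] proves a nearly matching lower bound. Bender et al. [4] treat the related problem of two-choice load balancing.

If the coloring may depend on the history, constant amortized time per edge update suffices against an oblivious adversary [7, 14]. See [11] for recent work on adaptive adversaries.

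As a static process, greedy coloring in random order underlies the palette sparsification of Assadi and Yazdanyar [2]. Ashvinkumar and Kenney [1] observe that its output need not be $O(1/\Delta)$-spread. That is, one cannot simply charge probability $O(1/\Delta)$ for every prescribed color.

### 1.2 Contribution

We fix a random priority and a random ranking of the colors for each vertex, and maintain the resulting greedy coloring. A vertex update recolors expected $O(\log\Delta)$ vertices and an edge update expected $O(\log^4\Delta/\Delta)$ vertices. The latter takes expected $O(\log^4\Delta\cdot\log n)$ time on $n$ vertices (Theorem 4.6). These bounds hold for each single update of an oblivious adversary, without amortization. Section 5 shows that the first bound is nearly optimal. We make no attempt to optimize constants, and no claim about the first-fit rule, in which all vertices share one ranking.

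Section 2 collects the static properties that we need. Section 3 arranges the recolored vertices in a tree with two kinds of steps. A *fresh* step passes on a newly drawn color, and a vertex has fewer than one fresh child in expectation. A *stale* step passes on an inherited color, and only such steps can make the tree grow. The tree has essentially logarithmic depth, so it suffices to show that the expected number of stale steps is constant.

Section 4 proves this. A stale step requires two non-adjacent vertices in one neighborhood. Where such pairs are common, many colors remain free and the tree dies out quickly. Where they are rare, the graph is close to a clique, and the main task is to count how often the tree enters such a region.

We use several known tools. These are sparse–dense decompositions [20, 13], the free colors generated by sparse neighborhoods [17, 10], and the link between sparsity and a vertex's deviation from its almost-clique [12]. Counting paths of disagreements comes from [5]. The walk to later neighbors in Lemma 3.2 resembles the random-rank argument of Henzinger and Peng [14]. We prove the versions we need.

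## 2 Basic Definitions, Algorithms and Properties

Throughout, $\Delta\ge2$ is a fixed upper bound on the degrees, $q=\Delta+1$ and $\ell=\ln q$. We write $N(v)$ and $N[v]$ for open and closed neighborhoods. The analysis uses the parameters
$$\delta=10^{-3},\qquad c_0=10^{-8},\qquad \eta=\ell^{-4/\delta},\qquad R=\lceil400\ell\rceil,$$
and a sufficiently small absolute constant $\gamma>0$. Until Theorem 4.6, we assume that $q$ is sufficiently large in terms of $\gamma$.

We use the inequalities of Chernoff, McDiarmid, and Dvoretzky–Kiefer–Wolfowitz (DKW). We also need the *adaptive Chernoff bound*: if each of a sequence of events has, given the past, probability at most a fixed number, and these numbers sum to at most $t/6$, then $t$ or more of the events occur with probability at most $2^{-t}$.

### 2.1 Random Greedy Coloring

Every vertex name $v$ has a uniform *priority* $x(v)\in(0,1)$ and a uniformly random *ranking* of the $q$ colors. These are all independent and are fixed once and for all.

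> **Algorithm 1** Greedy$(G)$:
> 1. Visit the vertices in order of decreasing priority.
> 2. Let the *palette* $P(v)$ be the set of colors not used by earlier neighbors of $v$.
> 3. Give $v$ the first color of its ranking that lies in $P(v)$.

Given the priorities and all earlier rankings, the color of $v$ is uniform on $P(v)$. If $v$ has $m(v)$ later neighbors, then $|P(v)|\ge m(v)+1$.

### 2.2 Sparse Vertices and Clusters

For a vertex set $A$, let $e(A)=\sum_{u\in A}|N[u]\cap A|$. The *sparsity* of $v$ is $\zeta(v)=1-e(N[v])/q^2$. Equivalently,
$$\zeta(v)\,q^2=q\,(q-|N[v]|)+\sum_{u\in N[v]}\bigl(q-|N[u]\cap N[v]|\bigr).\tag{1}$$
In particular, at most $\zeta(v)q^2$ edges leave $N[v]$. Hence at most $2\zeta(v)q$ vertices outside $N[v]$ have $q/2$ or more neighbors in it.

The *defect* of a member $v$ of a set $C$ is
$$d(v)=(q-|N[v]\cap C|)+|C\setminus N[v]|.$$
It bounds the number of neighbors of $v$ outside $C$, the number of its non-neighbors inside $C$, and $\bigl||C|-q\bigr|$. We write $d(C)=\sum_{v\in C}d(v)$.

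**Lemma 2.1 (Clusters).** *There are disjoint vertex sets, called clusters, that cover all vertices with $\zeta(v)\le\gamma$, such that every member $v$ of a cluster $C$ satisfies*
$$\max\{d(v)/q,\ d(C)/q^2\}\le 9\sqrt{\min\{\gamma,\zeta(v)\}}.$$

*Proof.* Call $w$ a *center* if $\zeta(w)\le\gamma$. For centers $w,w'$, let $I=N[w]\cap N[w']$. Each $u\in I$ satisfies $|N[u]\cap N[w]|+|N[u]\cap N[w']|\le q+|I|$. Summing over $I$ and using (1) gives $|I|(q-|I|)\le2\gamma q^2$. Thus $|I|\le4\gamma q$ or $|I|\ge(1-4\gamma)q$.

Take a maximal family of centers in which every pair satisfies the first alternative. For each chosen $w$, define the cluster
$$C=\{v:|N[v]\cap N[w]|\ge(1-\sqrt\gamma)q\}.$$
These sets are disjoint, and by maximality they cover all centers. From (1) we get $|N[w]\setminus C|\le\sqrt\gamma q$ and $|C\setminus N[w]|\le2\gamma q$. So $d(v)\le4\sqrt\gamma q$ for all $v\in C$. This proves the claim for members that are not centers.

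Now let $v\in C$ have $\zeta=\zeta(v)\le\gamma$. Then $|N[v]\cap N[w]|\ge(1-4\gamma)q$. Each $u\in N[v]\setminus C$ has $|N[u]\cap N[v]|\le(1-\sqrt\gamma/2)q$, so (1) yields
$$|N[v]\setminus C|\le2\zeta q/\sqrt\gamma\le2\sqrt\zeta\, q.$$
Each vertex of $C\setminus N[v]$ has at least $q/2$ neighbors in $N[v]$, so there are at most $2\zeta q$ of them. Hence $d(v)\le(3\zeta+2\sqrt\zeta)q$.

We also obtain $|C|\le(1+2\zeta)q$ and $e(C)\ge(1-\zeta-4\sqrt\zeta)q^2$. Therefore
$$d(C)=|C|(q+|C|)-2e(C)\le(9\zeta+8\sqrt\zeta)q^2\le9\sqrt\zeta\,q^2.\qquad\square$$

Vertices in clusters are *dense* and all others are *sparse*. We define *levels* by
$$z_C=\max\{\eta,\ d(C)/q^2\},\qquad z(v)=\max\{z_C,\ d(v)/q\}\quad\text{for }v\in C,$$
and $z(v)=\sqrt\gamma$ for sparse $v$. All levels lie in $[\eta,9\sqrt\gamma]$, and $z(v)>\eta$ implies $\zeta(v)\ge z(v)^2/81$. Note that at most $z_Cq^2$ edges leave $C$, and at most $z_Cq^2$ ordered pairs of distinct vertices in $C$ are non-adjacent.

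### 2.3 Palette Sizes

Our lower bound for the palette of a vertex of level $z$ and priority $x$ is
$$b(z,x)=\begin{cases}0.9\,q\max\{x,\,c_0z^2\}&\text{if }z>\eta,\\ 0.9\,qx&\text{if }z=\eta\text{ and }x\ge\ell^3/q,\\ 1&\text{otherwise.}\end{cases}$$
This function is non-decreasing in both arguments.

**Lemma 2.2 (Palette Sizes).** *Run Algorithm 1 on $G$, or on a fixed subgraph of $G$ that contains $v$. Then $|P(v)|\ge b(z(v),x(v))$, except with probability $e^{-\Omega(\ell^3)}$. Here the level is taken in $G$.*

*Proof.* Given $x(v)=x$, the quantity $q$ minus the number of earlier neighbors stochastically dominates $\mathrm{Bin}(q,x)$. For $x\ge\ell^3/q$, Chernoff's bound shows that it is at least $0.9qx$ with the required probability.

It remains to show $|P(v)|\ge10^{-6}\zeta q$ when $z(v)>\eta$. Here $\zeta\ge z(v)^2/81$ is the sparsity of $v$ in the graph being colored, as passing to a subgraph cannot decrease sparsity. The claim is clear if $|N[v]|\le(1-\zeta/4)q$. Otherwise $N(v)$ contains at least $\zeta q^2/4$ unordered non-adjacent pairs.

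Call a vertex *early* if its priority exceeds $0.99$. Call a color *paired* if exactly two early neighbors of $v$ rank it first and these two are non-adjacent. The number $M$ of paired colors satisfies
$$\mathbb E M\ \ge\ \frac{\zeta q^2}4\cdot q\cdot\frac1{(100q)^2}\Bigl(1-\frac1{100q}\Bigr)^q\ \ge\ \frac{\zeta q}{50000}.$$
The random data of one neighbor change $M$ by at most $2$. So $M\ge10^{-5}\zeta q$, except with probability $e^{-\Omega(\zeta^2q)}$. Except with probability $e^{-\Omega(q)}$, every vertex within distance two of $v$ has at most $0.02q$ early neighbors. Condition on all priorities and on the first choices of $N(v)$, and assume both properties.

An early vertex *spoils* a paired color if it takes that color and is adjacent to one of the two vertices of the pair. A neighbor of $v$ that takes its first choice spoils nothing. Any other possible spoiler chooses uniformly from at least $0.98q$ colors. So the conditional probabilities of spoiling have fixed upper bounds with sum at most $0.04qM/(0.98q)\le M/20$.

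Except with probability $2^{-M/2}$, at least $M/2$ paired colors are unspoiled. Each of them appears on two early neighbors of $v$. Thus $|P(v)|\ge M/2$ if $v$ is not early, and $|P(v)|\ge0.98q$ if it is. $\square$

## 3 Primitives for Dynamic Updates

### 3.1 Repair in Priority Order

Each vertex stores its ranking, the inverse permutation, and for each color the number of earlier neighbors that use it. This takes $O(n\Delta)$ words. We count a comparison of priorities as one operation. To *notify* $v$ of a color, we adjust its counter, append the color to a pending list at $v$, and put $v$ in a heap ordered by priority.

An edge update notifies the later endpoint. A vertex update notifies the later neighbors, after coloring the vertex if it is new. We then run Algorithm 2.

> **Algorithm 2** Repair: while the heap is not empty,
> 1. Extract the vertex $v$ of highest priority.
> 2. Test whether its color has a positive counter, or a better ranked pending color has counter zero. Clear the pending list.
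> 3. If so, scan the ranking for the new color of $v$. Notify all later neighbors of the old and the new color.

By induction along the priority order, this restores the output of Algorithm 1. The coloring is therefore strongly history-independent. No vertex is extracted twice, and Step 3 runs only if the color changes. If $X$ vertices change, counting an inserted or deleted vertex, the update takes time
$$O\bigl((1+\Delta X)\log n\bigr).\tag{2}$$

### 3.2 Fresh and Stale Steps

Let $G$ be the larger of the graphs before and after the update. All neighborhoods, clusters and levels refer to $G$. *Run 1* colors $G$ and *run 0* colors the smaller graph, with the same random data.

The *origin* $o$ is the updated vertex, or the later endpoint of the updated edge. In the edge case we fix one endpoint as $o$ and count only outcomes in which it is the later one. This costs a factor of two.

Let $P^0(v)$ and $P^1(v)$ be the two palettes of $v$. The *trigger* $t(v)$ is the first color of its ranking in $P^0(v)\cup P^1(v)$. If the trigger lies in both palettes, then $v$ takes it in both runs. Otherwise $v$ is *changed*. It then takes $t(v)$ in one run, which we denote by $\rho(v)$, and a different *fresh color* $r(v)$ in the other run.

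In a vertex update, we declare $o$ changed and give it no trigger. We set $\rho(o)=0$ and $P^0(o)=P^1(o)$, and let $r(o)$ be its color in run 1.

A changed vertex $v\neq o$ has an earlier neighbor with color $t(v)$ in run $1-\rho(v)$. The earliest such neighbor $w$ is the *parent* of $v$. It is changed too, because it does not block $t(v)$ in run $\rho(v)$. So the changed vertices form a tree rooted at $o$. There are two kinds of children.

- The child $v$ is *fresh* if $t(v)=r(w)$. In this case $\rho(v)=\rho(w)$.
- The child $v$ is *stale* if $t(v)=t(w)$. In this case $\rho(v)\ne\rho(w)$.

If a stale vertex $v$ has a grandparent, then both have color $t(v)$ in run $\rho(v)$. Hence *a stale vertex is not adjacent to its grandparent*.

Let $\mathcal F_v$ be the information given by all priorities, the rankings of the vertices before $v$, and $t(v)$. It determines the position of $v$ in the tree.

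**Lemma 3.1 (Single Steps).** *Let $w$ be changed and let $v$ be a later vertex.*

1. *Given everything before $v$, any prescribed color is the trigger of $v$ with probability at most $1/|P^0(v)\cup P^1(v)|$. So $v$ is a child of $w$ with at most twice this probability.*
2. *Given $\mathcal F_w$, the color $r(w)$ is uniform on $P^{1-\rho(w)}(w)$, and $v$ is a fresh child of $w$ with probability at most $1/|P^{1-\rho(w)}(w)|$.*

*Proof.* The first claim holds because the ranking of $v$ is uniform. For the second, note that $t(w)\notin P^{1-\rho(w)}(w)$. Revealing $t(w)$ therefore leaves the relative order of this palette uniform.

The rest of run $\rho(w)$ depends only on $\mathcal F_w$ and on later rankings, so it is conditionally independent of $r(w)$. A fresh child must have color $r(w)$ in that run. $\square$

In particular, given $\mathcal F_w$, the expected number of fresh children of $w$ is at most
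$$m(w)/(m(w)+1)<1.\tag{3}$$

**Lemma 3.2 (Tree Depth).** *The expected number of changed vertices of depth greater than $R$ is at most $q^{-2}$.*

*Proof.* Consider the walk from $o$ that moves from $v$ to each later neighbor with probability $1/(m(v)+1)$ and otherwise stops. Given the priorities, a path $o=v_0,\dots,v_k$ with decreasing priorities lies in the tree with probability at most
$$\prod_{i=1}^k\frac2{m(v_i)+1}\ \le\ q\,2^k\prod_{i=0}^{k-1}\frac1{m(v_i)+1}.$$
So the expected number of vertices of depth $k$ is at most $q2^k$ times the probability that the walk makes $k$ steps.

Expose the priorities from the top down. When the walk is at $v_i$, the unexposed priorities are independent and uniform on $(0,x(v_i))$, and the choice of $v_{i+1}$ does not depend on their values. So $-\ln x(v_i)$ grows by independent exponential increments of mean one.

Let $k>R$ and $j=\lceil k/2\rceil$. The walk makes $j$ steps with $x(v_j)\ge q^{-4}$ with probability at most $(4\ell)^j/j!\le16^{-j}\le4^{-k}$. Any other walk of $k$ steps contains at least $k/2$ vertices of priority below $q^{-4}$. Such a path from $o$ exists with probability at most $q^kq^{-2k}\le4^{-k}$. The claim follows from $\sum_{k>R}2q\,2^{-k}\le q^{-2}$. $\square$

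## 4 Counting Recolored Vertices

Call a vertex $v$ *roomy* if both of its palettes have size at least $b(z(v),x(v))$. This is decided before its ranking is revealed. Let $B$ be the ball of radius $R+3$ around $o$. Let $\mathcal G$ be the event that the following three conditions hold.

- **(G1)** For every cluster $C$ that meets $B$ and every $\tau\in[0,1]$, the number of members with priority below $\tau$ is within $q^{2/3}$ of $\tau|C|$.
- **(G2)** Every vertex of $B$ is roomy.
- **(G3)** Let $u\in B$ lie in a cluster $C$, and let $\xi=z(u)^{1/3}$. In each run, at most $\xi q/10$ members of $C$ with priority above $\xi$ repeat the color of an earlier member.

**Lemma 4.1 (Typical Runs).** *The event $\mathcal G$ fails with probability at most $q^{-R-2}$.*

*Proof.* We have $|B|\le q^{R+3}=e^{O(\ell^2)}$. So it suffices to bound the failure probability per vertex or cluster by $e^{-\Omega(\ell^3)}$. For (G1) this is the DKW inequality, and for (G2) it is Lemma 2.2.

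For (G3), condition on priorities such that every member with priority above $\xi$ has at most $q-0.9\xi q$ earlier neighbors. By Chernoff's bound these have the required probability. A member can only repeat the color of a non-neighbor. So the conditional probabilities of a repetition have fixed upper bounds with sum at most
$$\frac{d(C)+2}{0.9\,\xi q}\le2\xi^2q\le\frac{\xi q}{60}.$$
The adaptive Chernoff bound applies. $\square$

At most $q^R$ vertices can have depth at most $R$. Outcomes outside $\mathcal G$ thus contribute at most $q^{-2}$ to any expected count of such vertices.

A union bound over all tree paths would be too large. We shorten the paths by skipping fresh steps inside clusters. A *visit* of a vertex sequence is a maximal block of consecutive vertices from one cluster. Each sparse vertex forms a visit by itself.

**Definition 4.2 (Skeletons).** A *skeleton* is a sequence $S$ of distinct vertices, starting at $o$, such that

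- consecutive vertices from different visits are adjacent, and
- any five consecutive vertices of one visit include two that are non-adjacent.

It is *realized* if $o$ is changed, all its vertices are roomy, and each vertex after $o$ is linked to its predecessor in one of two ways. Either it is a child of the predecessor, or it descends from it by at most $R$ fresh steps through roomy vertices of their common cluster.

Prefixes of skeletons are skeletons. The *skeleton of a changed vertex* is obtained from its tree path. We keep the first two and the last two vertices of every visit. We also keep every stale vertex together with its parent and grandparent.

This is indeed a skeleton. Among five consecutive kept vertices of a visit, the middle one was kept by the second rule. Its triple lies among the five and contains a non-adjacent pair. Moreover, all skipped steps are fresh and stay inside a cluster. So on $\mathcal G$, the skeleton of every changed vertex of depth at most $R$ is realized.

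The *level of $y$ in $S$*, written $z_S(y)$, is $z(y)$ if $y$ starts a visit. Otherwise it is the level $z_C$ of the cluster of $y$. Let $\sigma(S)$ be the smallest level in $S$. Put
$$L(z)=\begin{cases}3\log_2\bigl(2/(c_0z^2)\bigr)+8&\text{if }z>\eta,\\ R+2&\text{if }z=\eta,\end{cases}\qquad g(z,x)=\frac{L(z)}{b(z,x)}.$$
The integral of $q/b(z,x)$ over $x\in(0,1)$ is $O(\log(2/z))$ for $z>\eta$, and $O(\ell^3)$ for $z=\eta$. Since $\eta^{-\delta}=\ell^4$, there is a constant $K$, independent of $\gamma$, such that for all levels
$$\int_0^1g(z,x)\,dx\le\frac{Kz^{-\delta}}q\qquad\text{and}\qquad\int_0^1\frac{dx}{b(z,x)}=O\Bigl(\frac{\ell^3}q\Bigr).\tag{4}$$
The *weight* of a skeleton is
$$\mu(S)=q\cdot\mathbb E\Bigl[\mathbf 1\{\text{priorities decrease along }S\}\prod_{y\in S}g\bigl(z_S(y),x(y)\bigr)\Bigr].$$

**Lemma 4.3 (Links).** *Fix priorities that satisfy (G1), and let $w,y$ be consecutive vertices of a skeleton $S$ in $B$. Given $\mathcal F_w$, with $w$ changed and roomy, the probability that $y$ is roomy and linked to $w$ is at most $g(z_S(y),x(y))$.*

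*Proof.* Write $b=b(z_S(y),x(y))$. By Lemma 3.1(1), $y$ is a roomy child of $w$ with probability at most $2/b$. The second kind of link requires $w$ and $y$ to lie in one cluster $C$.

Put $p(v)=\max\{m(v)+1,\ b(z_C,x(v))\}$. By Lemma 3.1(2), a given path $w=v_0,\dots,v_k=y$ in $C$ is a fresh path of roomy vertices with probability at most $\prod_{i<k}1/p(v_i)$. The last factor is at most $1/b$.

Consider the walk from $w$ that moves from $v$ to each later neighbor in $C$ with probability $1/p(v)$ and otherwise stops. The product of the remaining factors is the probability that this walk follows $v_0,\dots,v_{k-1}$. Summed over all paths with $k\le R$, it is at most $R$, and also at most the expected number of vertices on the walk. The first bound settles the case $z_C=\eta$.

For $z_C>\eta$, let $s=c_0z_C^2$. At a priority $x\ge s/2$, condition (G1) shows that the walk moves to a priority above $x/2$ with probability at most
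$$\frac{x|C|/2+2q^{2/3}}{0.9\,qx}\le\frac23.$$
At a priority below $s/2$, it moves at all with probability at most $(s|C|/2+q^{2/3})/(0.9qs)\le2/3$. So the expected number of its vertices is at most $3(\log_2(2/s)+2)=L(z_C)-2$. $\square$

We multiply these bounds along $S$ and average over the priorities. For the origin we use $1\le q\,g(z(o),x(o))$ in a vertex update, and Lemma 3.1(1) in an edge update. For $S$ in $B$ this gives
$$\Pr[\mathcal G\text{ holds and }S\text{ is realized}]\le\begin{cases}\mu(S)&\text{for a vertex update,}\\ \mu(S)/q&\text{for an edge update.}\end{cases}\tag{5}$$

If the last vertex of $S$ is dense, let $\mathrm{out}(S)$ be the number of its neighbors outside its cluster. If it is sparse, let $\mathrm{out}(S)=q$. Call $S$ *flawed* if its last visit contains two non-adjacent vertices, neither of which starts the visit.

**Lemma 4.4 (Skeleton Weights).** *Summed over all skeletons,*
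$$\sum_S|S|\,\sigma(S)^{-20\delta}\,\mu(S)\Bigl(\frac{\mathrm{out}(S)}q+\sigma(S)+\mathbf 1\{S\text{ is flawed}\}\Bigr)=O(1).$$

*Proof.* We have $|S|\,\sigma(S)^{-20\delta}\le\prod_{y\in S}2z_S(y)^{-20\delta}$. In the definition of $\mu(S)$, keep the order constraint only among the sparse vertices. For these, $g=O(1/q)$ uniformly in $x$. For dense vertices use (4) and the inequality $4Kz^{-21\delta}\le z^{-1/40}$, which holds because $\gamma$ is small. If $S$ has $k$ sparse vertices, then
$$|S|\,\sigma(S)^{-20\delta}\mu(S)\ \le\ \frac q{k!}\Bigl(\frac{K'}q\Bigr)^k\prod_{y\text{ dense}}\frac{z_S(y)^{-1/40}}{2q},\tag{6}$$
where the constant $K'$ may depend on $\gamma$.

We sum visit by visit, from the last to the first. The leading $q$ in (6) cancels the factor $1/q$ of the origin. The factor $1/q$ of the first vertex of any other visit is charged to the preceding visit, together with the number of choices for that vertex. So every visit but the last carries an *end factor* $\mathrm{out}/q$. The last visit carries one of the three summands in the lemma. All end factors are at most one, and a sparse visit contributes at most $K'$.

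Consider visits to a cluster $C$ with a fixed first vertex $v$ and $j$ further vertices. For $j=0$ the end factor is at most $z(v)$, so the contribution is at most $z(v)^{39/40}\le1/8$.

Let $j\ge1$. Since $|C|\le2q$, we may replace the sum over the further vertices, with its factors $1/(2q)$, by an expectation over independent uniform members of $C$. Five such members include a non-adjacent pair with probability at most $20z_C\le z_C^{3/4}$. So the skeleton condition holds with probability at most $z_C^{(3/4)\lfloor j/5\rfloor}$. For $j\le4$, the three possible end factors have expectation at most $2z_C$, $z_C$ and $12z_C$, respectively.

In all cases we gain a factor $z_C^{(3/4)\max\{1,\lfloor j/5\rfloor\}}\le z_C^{j/12}$. These visits therefore contribute at most
$$\sum_{j\ge1}z_C^{-(j+1)/40}\,z_C^{j/12}\ \le\ \sum_{j\ge1}z_C^{j/30}\ \le\ \frac18.$$

Thus each dense visit contributes at most $1/4$. Summing over all arrangements of $i$ dense and $k$ sparse visits bounds the total by
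$$3\sum_{i,k\ge0}\binom{i+k}k4^{-i}\frac{K'^k}{k!}\ \le\ 6e^{2K'}.\qquad\square$$

An *entry* is a dense changed vertex of depth at most $R$ that is the origin or has its parent outside its cluster. The bound (4) overestimates the number of entries by a polylogarithmic factor. It ignores that a given color is usually taken early by some other member of the cluster. This fails only if many members are blocked from taking the color, and we show that this is rare on average over the skeletons.

**Lemma 4.5 (Cluster Entries).** *Counting only outcomes in $\mathcal G$, the expected number of entries is $O(1)$ for a vertex update and $O(\ell^3/q)$ for an edge update.*

*Proof.* The origin contributes at most $1$ in a vertex update, and $O(\ell^3/q)$ in an edge update by (4).

Consider any other entry $u$, with cluster $C$ and parent $w$. Let $S$ be its skeleton with $u$ removed, so that $S$ ends in $w$. There are at most $\mathrm{out}(S)$ choices of $u$ for each $S$. Write
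$$z=z(u),\qquad\sigma=\sigma(S),\qquad\lambda=\int_0^1\frac{dx}{b(z,x)}\le\frac{Kz^{-\delta}}q.$$
We fix the run $\rho=\rho(u)$ at the cost of a factor of two, and let $a$ be the color of $w$ in the other run. Whatever happens before $u$, the probability that $u$ is roomy and has trigger $a$ is at most $1/b(z,x(u))$.

In an edge update, the pair $(S,u)$ thus contributes at most $\mu(S)\lambda/q$. The claim for edges follows from $\lambda=O(\ell^3/q)$ and Lemma 4.4.

In a vertex update, the pair contributes at most $\mu(S)\lambda$, which we need to improve. The origin has no stale children. So $a$ is the fresh color of a vertex on the path, the *source*, after which all vertices of the path have trigger $a$. By the rule for keeping stale vertices, the part of the path from the source to $w$ is a suffix of $S$. Let $S^-$ be $S$ without $w$.

*Case 1: $\sigma<z^{1/20}$.* Here $\lambda\le K\sigma^{-20\delta}/q$. By Lemma 4.4, these pairs contribute $O(1)$ in total.

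From now on $\sigma\ge z^{1/20}$. In particular, all levels in $S$ exceed $\eta$.

*Case 2: $x(w)<z^{1/4}$.* Uniformly in $x$, we have $g(z_S(w),x)=O(\sigma^{-3}/q)=O(z^{-3/20}/q)$. If $S^-$ is non-empty, the contribution of $(S,u)$ is
$$O\bigl(\mu(S^-)\,z^{1/4-3/20-\delta}/q^2\bigr)=O\bigl(\mu(S^-)\,\sigma(S^-)/q^2\bigr).$$
Each $S^-$ extends to $O(q^2)$ pairs $(w,u)$, so Lemma 4.4 bounds the total by $O(1)$. For $S=(o)$, each of the at most $q$ choices of $u$ contributes at most $z^{1/4}\lambda=O(1/q)$.

From now on also $x(w)\ge z^{1/4}$. Let $\xi=z^{1/3}$. A *holder* is a vertex with priority above $\max\{\xi,x(u)\}$ that has color $a$ in run $\rho$. We measure how much the holders obstruct $C$ by
$$T=\sum_{h\text{ holder}}c(h),\qquad c(h)=\begin{cases}1&\text{if }h\in C\setminus N[u],\\ 20\,|N(h)\cap C|/(\xi q)&\text{if }h\notin C,\\ 0&\text{otherwise.}\end{cases}$$
Any two members of $C$ are within distance two, so all vertices with $c(h)>0$ lie in $B$. Summed over all vertices,
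$$\sum_hc(h)\le zq+20z_Cq/\xi\le21zq/\xi.\tag{7}$$

*Case 3: $T\ge1$.* We bound the indicator of this event by $T$ and treat each possible holder $h$ separately. Note that $w$ is not a holder.

First let $h\notin S$, and fix the position of the source in one of $|S|$ ways.

- If $h$ precedes the source, the fresh color of the source must equal the known color of $h$. By Lemma 3.1(2), this has probability at most $1/(0.9c_0\sigma^2q)=O(1/(\xi q))$.
- If $h$ follows the source, it must take the known color $a$. Since $h$ is roomy and $x(h)>\xi$, this also has probability $O(1/(\xi q))$.

Up to the source we apply Lemma 4.3, which does not reveal the source's fresh color. After the source we apply Lemma 3.1(1), which holds given the entire past. The conditional bounds therefore multiply. By (7), such holders contribute
$$O\bigl(|S|\,\mu(S)\,\lambda\,z/\xi^2\bigr)=O\bigl(|S|\,\mu(S)/q\bigr)$$
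per pair $(S,u)$. This is $O(1)$ in total by Lemma 4.4.

Now let $h\in S^-$, and put $\beta(h,C)=|N[h]\cap C|/q$. Then $c(h)\le20z^{-1/3}\beta(h,C)$, and (4) gives $\mu(S)\lambda\le K^2z^{-2\delta}\mu(S^-)/q^2$. Fix $S^-$, $h$ and $C$. Since $wu$ is an edge that leaves $C$, there are at most $z_Cq^2$ pairs $(w,u)$. Using $z_C\le z\le\sigma(S^-)^{20}$, we see that together they contribute
$$O\bigl(\mu(S^-)\,z_C^{2/3-2\delta}\beta(h,C)\bigr)=O\bigl(\mu(S^-)\,\sigma(S^-)\,\beta(h,C)\bigr).$$
The clusters are disjoint, so $\sum_C\beta(h,C)\le1$. Summing over $h\in S^-$ and then over $S^-$ gives $O(1)$ by Lemma 4.4.

*Case 4: $T<1$.* Let $J=\lfloor\log_2(x(w)/\max\{\xi,x(u)\})\rfloor$. Consider the $J$ priority intervals $(\tau/2,\tau)$ with $\tau=2^{-i}x(w)$ and $0\le i<J$. They lie between $w$ and $u$, and they satisfy $\tau\ge2\xi$. All colors and palettes below refer to run $\rho$.

No holder lies in $C$. A neighbor of $u$ would block $a$ at $u$, and a non-neighbor would give $T\ge1$. Since $T<1$, fewer than $\xi q/20$ members of $C$ are adjacent to a holder.

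By (G1), each interval contains at least $\tau|C|/2-2q^{2/3}$ members of $C$. Discard those adjacent to a holder, the at most $zq$ non-neighbors of $u$, and the at most $zq/\xi$ members with defect above $\xi q$. As $|C|\ge(1-z)q$, at least $0.4\tau q$ members remain. Each remaining member $y$ has $a$ in its palette.

This palette is also small. By (G1) and (G3), the members with priority above $\tau$ use at least $(1-\tau)|C|-q^{2/3}-\xi q/10-1$ distinct colors. The last term accounts for the origin, which is absent from run 0. All but $\xi q$ of these members are adjacent to $y$. Hence the palette of $y$ has size at most $\tau q+zq+1.2\xi q\le2\tau q$.

Let $Y$ be the sum of $1/|P^\rho(y)|$ over all neighbors $y$ of $u$ that come between $w$ and $u$ and have $a$ in their palette. We have shown that $Y\ge J/5$ in this case. Yet none of these neighbors takes $a$.

Reveal the rankings after $w$ one at a time. Consider the exponential of the partial sum of $Y$, and replace it by zero as soon as one of these neighbors takes $a$. This is a supermartingale with initial value one, because $(1-p)e^p\le1$. So, given everything up to and including $w$, the probability that $Y\ge J/5$ and no such neighbor takes $a$ is at most
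$$e^{-J/5}\le2\Bigl(\frac{\max\{\xi,x(u)\}}{x(w)}\Bigr)^{1/4}.$$
We may therefore replace $\lambda$ by
$$\int_0^{x(w)}2\Bigl(\frac{\max\{\xi,x\}}{x(w)}\Bigr)^{1/4}\frac{dx}{b(z,x)}\ \le\ 2z^{1/48}\lambda+\frac2{0.9q}\int_\xi^{x(w)}\Bigl(\frac x{x(w)}\Bigr)^{1/4}\frac{dx}x\ =\ O\Bigl(\frac1q\Bigr).$$
Here we used $\xi/x(w)\le z^{1/12}$. Each pair contributes $O(\mu(S)/q)$, and Lemma 4.4 completes the proof. $\square$

We can now bound the cost of an update.

**Theorem 4.6.** *Consider any update between two graphs with at most $n$ vertices and maximum degree at most $\Delta$. The expected number of vertices whose random greedy color changes is $O(\log\Delta)$ for a vertex update and $O(\log^4\Delta/\Delta)$ for an edge update. The expected update times are $O(\Delta\log\Delta\cdot\log n)$ and $O(\log^4\Delta\cdot\log n)$, respectively.*

*Proof.* Every changed vertex ends a path from $o$ with decreasing priorities. The expected number of such paths is at most $\sum_k\Delta^k/(k+1)!\le e^\Delta$. This settles the case of bounded $q$, so let $q$ be large.

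Let $A=1$ for a vertex update and $A=\ell^3/q$ for an edge update. Call a changed vertex of depth at most $R$ a *head* if it is stale or the origin. We claim that the expected number of heads is $O(A)$. By Lemma 4.1, it suffices to count outcomes in $\mathcal G$.

A sparse head has a realized skeleton with $\mathrm{out}(S)=q$. A head in position four or later of its visit on the tree path is not adjacent to its grandparent, so its skeleton is realized and flawed. By (5) and Lemma 4.4, both kinds have expected number $O(A)$.

For the other heads, let $X_i$ be the number of dense changed vertices of depth at most $R$ in position $i$ of their visit. Lemma 4.5 gives $\mathbb EX_1=O(A)$. A *fork* is a pair of changed vertices of depth at most $R$ that have the same parent and the same trigger, and that lie in the cluster of this parent. The children of a vertex have at most two different triggers, and $k\le1+\binom k2$ for all $k$. So if there are $F$ forks, then
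$$X_{i+1}\le2X_i+F.$$

Let $y,y'$ be a fork, with $y$ the earlier vertex. The two have the same color in one run, so they are non-adjacent. Appending $y'$ to the skeleton of $y$ therefore gives a flawed skeleton $S$. Given everything before $y'$, the probability that $y'$ is roomy and has the trigger of $y$ is at most $g(z_S(y'),x(y'))$. Hence the bounds in (5) also hold for the event that $S$ arises from a fork. Lemma 4.4 gives $\mathbb EF=O(A)$. Thus $\mathbb E[X_1+X_2+X_3]=O(A)$, which proves the claim.

Every changed vertex of depth at most $R$ descends from a head by at most $R$ fresh steps. Whether $w$ is a head is determined by $\mathcal F_w$. By (3) and induction, each fresh generation below $w$ has conditional expected size at most one. With Lemma 3.2, the expected number of changed vertices is at most
$$(R+1)\cdot O(A)+q^{-2}=O(A\ell).$$
The time bounds follow from (2). $\square$

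## 5 Cliques vs General Graphs – Tightness of the Bound

Consider a vertex update in which $G$ is a clique on $q$ vertices. For a vertex after $o$ with $j$ later vertices, the palette in run 1 has $j+1$ colors, and the palette in run 0 contains exactly one more. The vertex changes if and only if that extra color is its trigger, which has probability $1/(j+2)$. The origin precedes this position with probability $(q-1-j)/q$. So the expected number of recolored vertices is
$$\sum_{j=0}^{q-2}\frac{q-1-j}{q}\cdot\frac1{j+2}\ \ge\ \ln q-2.$$

No other algorithm does much better. Kuszmaul [15] considers the strongly history-independent assignment of up to $(1-\varepsilon)q+1$ items, from a sufficiently large universe, to distinct cells of an array of size $q$. He proves that some insertion or deletion moves expected $\tilde\Omega(\log\varepsilon^{-1})$ items, where the tilde hides powers of $\log\log\varepsilon^{-1}$. A strongly history-independent $q$-coloring of cliques on at most $q$ named vertices is such an assignment with $\varepsilon=1/q$. Together with Theorem 4.6, this yields the following statement.

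**Observation 5.1.** *In the worst case over graphs and vertex updates, random greedy $(\Delta+1)$-coloring recolors expected $\Theta(\log\Delta)$ vertices. No strongly history-independent algorithm improves on this by more than a factor $(\log\log\Delta)^{O(1)}$, even on cliques.*
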